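# The exact price of one-sided information in quadratic source coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much rate is lost when side information is known at only one end of a lossy compression system? For squared error we find the best constants that hold in all dimensions.

- Signal side information known only to the decoder (the Wyner–Ziv problem) costs at most 0.3886 bit per dimension. This replaces Zamir's half-bit bound of 1996 and cannot be improved.
- A quadratic distortion measure known only to the encoder costs at most ½ log₂(4/3) ≈ 0.2075 bit per dimension, for every source. This also cannot be improved.
- When both occur together, no absolute constant exists. For scalar weights in $[1,\kappa]$, the worst loss is $(1+o(1))\log\log\kappa$.

## 1. Problem and results

Let $X$ be a random vector in $\mathbb R^n$ with $E|X|^2<\infty$, and let $D>0$. Logarithms are natural, auxiliary alphabets are standard Borel, and $\operatorname{mmse}(X|V)=E|X-E[X|V]|^2$. The functions below are the usual rate–distortion functions for i.i.d. repetitions of the vector [1, 3].

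**Signal side information.** Let $W$ be jointly distributed with $X$. The rates with $W$ at both ends and with $W$ at the decoder only are
$$R_{X|W}(D)=\inf\{I(X;\hat X|W):E|X-\hat X|^2\le D\},$$
$$R_{\rm WZ}(D)=\inf\{I(X;U|W):U-X-W,\ \operatorname{mmse}(X|U,W)\le D\}.$$

**Distortion side information.** Let $Q$ be an integrable random positive semidefinite matrix independent of $X$, and write $|x|_Q^2=x^TQx$. The rates with $Q$ at both ends and with $Q$ at the encoder only are
$$R_{\rm both}(D)=\inf I(X;\hat X|Q),\qquad R_{\rm enc}(D)=\inf I(X,Q;\hat X),$$
each subject to $E|X-\hat X|_Q^2\le D$.

The worst losses per dimension, over all distributions and all $D$, are
$$\Lambda_n^{\rm dec}=\frac1n\sup\,(R_{\rm WZ}-R_{X|W}),\qquad \Lambda_n^{\rm enc}=\frac1n\sup\,(R_{\rm enc}-R_{\rm both}).$$

### Previous results

Zamir [2] proved that the Wyner–Ziv loss is at most half a bit per dimension; see also [4]. I know of no smaller universal bound. To my knowledge, the largest loss previously exhibited is about 0.11 bit, for a conditionally Gaussian source whose variance depends on $W$ (cf. [2]).

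Martinian, Wornell and Zamir [3] introduced distortion side information. They showed that, for smooth sources, keeping it at the encoder and keeping $W$ at the decoder costs nothing at high resolution. Their bounds at finite resolution depend on the source and are infinite for discrete sources. Contrasting them with Zamir's source-independent bound, they conjectured that they are loose.

Harbuzova, Ordentlich and Polyanskiy [5], motivated by the quantization of language models, proved that an encoder-only matrix $Q$ costs at most 0.11 bit per dimension when the source is white Gaussian.

### New results

Define
$$\gamma=\min_{s>1}\Big(\ln s+\frac1s-1+e^{1-s}\Big)=0.5387\ldots$$
The minimizer $b=2.4164\ldots$ is the unique root of $(b-1)e^{b-1}=b^2$ in $(1,\infty)$. Put $v=1-1/b$. Then
$$1+bv=b,\qquad e^{1-b}=v/b,\qquad \gamma=\ln b-v+e^{1-b}.\tag{1}$$

**Theorem 1.** For every $n$, $\Lambda_n^{\rm dec}\le\gamma/2$. Moreover,
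$$\lim_{n\to\infty}\Lambda_n^{\rm dec}=\gamma/2\approx0.3886\text{ bit}.$$
The limit is approached with white Gaussian $X$.

**Theorem 2.** For every $n$, $\Lambda_n^{\rm enc}\le\frac12\ln\frac43$. Moreover,
$$\lim_{n\to\infty}\Lambda_n^{\rm enc}=\tfrac12\ln\tfrac43\approx0.2075\text{ bit}.$$

Since $X$ may be any block of any square-integrable process, these are the best per-sample constants when memory is allowed.

Now take the combined model of [3]. Here $n=1$, the distortion is $q(X-\hat X)^2$, and $q-W-X$ is a Markov chain. Under the distortion constraint $D$, let
$$R_{\rm full}(D)=\inf I(X;\hat X|q,W),\qquad R_{\rm split}(D)=\inf I(X,q;U|W).$$
In the second infimum, $U-(X,q)-W$ and $\hat X$ is a function of $(U,W)$. Let $\Lambda(\kappa)$ be the supremum of $R_{\rm split}-R_{\rm full}$ over all models with $1\le q\le\kappa$ and all $D$.

**Theorem 3.** For $\kappa\ge e^6$,
$$\ln\ln\kappa-\ln\ln\ln\kappa-3\ \le\ \Lambda(\kappa)\ \le\ \ln(1+\ln\kappa)+\tfrac12\ln(1+e).$$

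Thus the dependence on the source in [3] can be removed, but some dependence on the weights must then remain.

I do not determine $\Lambda_n^{\rm dec}$ or $\Lambda_n^{\rm enc}$ for fixed $n$. Already for scalar sources, however, both exceed the Gaussian figure of 0.11 bit.

**Proposition 4.** $\Lambda_1^{\rm dec}>0.144$ bit and $\Lambda_1^{\rm enc}>0.166$ bit.

The upper bound in Theorem 2 rests on a recent self-coupling inequality of Zou, Chen, Özgür and Wang [6]. A proof of the case needed is included.

## 2. Standard tools

Throughout, $Z$ is a standard Gaussian vector independent of the variables already defined. Write $N(X|V)=e^{2h(X|V)/n}/(2\pi e)$. We use the following facts.

- **Maximum entropy:** $\operatorname{mmse}(X|V)\ge nN(X|V)$.
- **Entropy power inequality (EPI):** $N(X+\sqrt t\,Z|V)\ge N(X|V)+t$.
- **I-MMSE [7]:** $\frac{d}{ds}I(X;\sqrt sX+Z)=\frac12\operatorname{mmse}(X|\sqrt sX+Z)$, and the right side is continuous for $s>0$.
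- **Gaussian Poincaré inequality:** $\operatorname{Var}f(Z)\le E|\nabla f(Z)|^2$.
- **Donsker–Varadhan inequality (DV):** $I(A;B)\ge Ef(A,B)-\ln E_\otimes e^{f(A,B)}$, where $E_\otimes$ uses the product of the marginals.

Notation introduced in a section is local to that section.

## 3. Theorem 1: the upper bound

Zamir used a Gaussian test channel with a fixed signal-to-noise ratio. We randomize the ratio so that, by I-MMSE, rate plus distortion becomes the integral of a total derivative. The exponential density plays the same role as in the randomized ski-rental algorithm [8].

Put $Y_s=\sqrt sX+Z$, $I(s)=I(X;Y_s|W)$ and $m(s)=\operatorname{mmse}(X|Y_s,W)$. Applying I-MMSE to each conditional law and averaging gives $I'=m/2$. The estimator $Y_s/\sqrt s$ gives $m(s)\le n/s$.

For any $\hat X$ of distortion at most $D$, we have $I(s)\le I(X;\hat X|W)+I(X-\hat X;Y_s|W,\hat X)$. The Gaussian capacity formula then gives Zamir's inequality
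$$I(s)\le R_{X|W}(D)+\frac n2\ln\Big(1+\frac{sD}n\Big).\tag{2}$$

Let $S$ be independent of everything else, with an atom of mass $e^{1-b}$ at $1$ and density $e^{s-b}$ on $(1,b)$. For $\lambda>0$, use the test channel
$$U=(S,Y_{\lambda S}).$$
Its distortion $Em(\lambda S)$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$. If it is below $D$ for all $\lambda$, then letting $\lambda\to0$ shows $R_{\rm WZ}(D)=0$. Otherwise choose $\lambda$ so that it equals $D$.

With $f(s)=I(\lambda s)$,
$$\begin{aligned}
I(X;U|W)+\frac{\lambda D}2&=E[f(S)+f'(S)]\\
&=e^{1-b}\big(f(1)+f'(1)\big)+\int_1^b\big(e^{s-b}f(s)\big)'\,ds\\
&=f(b)+e^{1-b}f'(1)\\
&\le R_{X|W}(D)+\frac n2\ln\Big(1+\frac{b\lambda D}n\Big)+\frac n2e^{1-b}.
\end{aligned}$$
The last line uses (2) and $f'(1)\le n/2$.

The concave function $\ln(1+bx)-x$ has maximum $\ln b-v$, attained at $x=v$. Taking $x=\lambda D/n$ and using (1), we get
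$$I(X;U|W)\le R_{X|W}(D)+n\gamma/2.\qquad\blacksquare$$

## 4. Theorem 1: the lower bound

The side information will be a noisy copy of $X$ hidden in a long list of decoys. A description that identifies the true entry benefits from it. A slightly coarser description pays almost the full rate needed to identify the entry, yet gains nothing in distortion. This is the all-or-nothing behaviour of the MMSE of random codes [9]. We choose the length of the list at random so that no test channel can avoid the effect.

### 4.1 A random threshold

On $[1,b]$ let
$$G(s)=s(1+sv)e^{1-s}-sv.$$
Then $G(1)=1$, and $G(b)=0$ by (1). Also
$$G'(s)=\big[v-(s-1)-v(s-1)^2\big]e^{1-s}-v\le0.$$
So there is a random variable $T\in[1,b]$, with bounded density, such that $P(T>s)=G(s)$. Put $\tau=v+1/T$.

**Lemma 5.** For all constants $a>0$ and $c\ge a+v$,
$$\Psi(a,c):=E\Big[\ln\frac{\min(c,\tau)}a+a\,1_{\{\tau<c\}}+\frac{av}c\,1_{\{\tau\ge c\}}\Big]\ge\gamma+v.$$

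*Proof.* Write $c=v+1/s$. Then $a\le1/s$, and $\tau<c$ exactly when $T>s$.

If $s<1$, then $\Psi=E\ln\tau-\ln a+a\ge E\ln\tau+1=\Psi(1,v+1)$. So assume $s\ge1$.

As a function of $a$, $\Psi$ equals a constant plus $-\ln a+\beta a$ with $\beta\le1$. It is therefore nonincreasing on $(0,1]$, and we may take $a=1/s$. Then $\Psi=g(s)+g'(s)$, where
$$g(s)=E\ln\min(1+sv,\,s\tau),\qquad g'(s)=\frac{P(T>s)}s+\frac{v\,P(T\le s)}{1+sv}.$$

For $s\in[1,b]$, substituting $G$ gives $g'(s)=e^{1-s}$. Hence $g+g'$ is constant on this interval, with value
$$g(b)+g'(b)=\ln b+e^{1-b}=\gamma+v.$$
For $s\ge b$, we have $g+g'=\ln(1+sv)+v/(1+sv)$, which is increasing. ∎

### 4.2 The source

Fix $\sigma^2>1$, and let
$$X\sim\mathcal N(0,\sigma^2I_n),\quad Y=X+\sqrt v\,Z,\quad \sigma_Y^2=\sigma^2+v,\quad M=\big\lceil(\sigma_Y^2/\tau)^{n/2}\big\rceil\ge2,$$
with $T$ independent of $(X,Y)$. Let $p(y)$ denote the density of $Y$.

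Choose $J$ uniformly in $\{1,\dots,M\}$ and set $Y_J=Y$. Draw the other $Y_j$ independently from $p$. The side information is
$$W=(T,Y_1,\dots,Y_M).$$

The reconstruction $\hat X=Y$ has distortion $nv$ and takes at most $M$ values given $W$. Hence
$$R_{X|W}(nv)\le E\ln M\le\frac n2E\ln\frac{\sigma_Y^2}\tau+\ln2.\tag{3}$$

We will prove that every sequence of test channels $U=U_n$ satisfies
$$I(X;U|W)+\frac12\operatorname{mmse}(X|U,W)\ge\frac n2\Big(E\ln\frac{\sigma^2}\tau+\gamma+v\Big)-o(n).\tag{4}$$
Applying (4) to nearly optimal channels at $D=nv$ and subtracting (3) gives
$$\liminf_n\Lambda_n^{\rm dec}\ge\frac\gamma2-\frac12\ln\frac{\sigma_Y^2}{\sigma^2}.$$
Letting $\sigma\to\infty$ then completes the proof of Theorem 1.

### 4.3 Proof of (4)

Generate $U$ from $X$ using independent randomness. Then $T$ is independent of $(X,Y,U)$.

The right side of (4) is $O(n)$, so we may assume $I(X;U|W)=O(n)$. Since $I(W;U)\le I(Y;X)=O(n)$,
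$$I(X;U)=I(X;U|W)+I(W;U)=O(n).\tag{5}$$

**Step 1: we may assume that the information density concentrates.** The Poincaré inequality is used here as in [10].

Let $\ell(u,y)=-\ln p(y|u)$. It is nonnegative, because $p(y|u)\le(2\pi v)^{-n/2}\le1$. Differentiating the Gaussian convolution gives
$$\nabla_y\ell(u,y)=v^{-1/2}E[Z|U=u,Y=y].$$
Poincaré's inequality, applied conditionally on $(X,U)$, yields
$$E\operatorname{Var}\big(\ell(U,Y)\,\big|\,X,U\big)\le vE|\nabla_y\ell(U,Y)|^2\le n.$$

Put $K=\lfloor E[\ell(U,Y)|X,U]\rfloor$. This is a nonnegative integer with mean at most $h(Y)=O(n)$, so $H(K)=O(\ln n)$.

The pair $U'=(U,K)$ is again a test channel. Its rate exceeds that of $U$ by at most $H(K)$, and its MMSE is no larger. So it suffices to prove (4) for $U'$.

Let $\ell'=-\ln p(Y|U')$. By Bayes' rule,
$$\ell'-\ell(U,Y)=\ln P(K|U)-\ln P(K|U,Y),$$
whose mean absolute value is at most $2H(K)$. Thus $E|\ell'-K|=O(\sqrt n)$. Since $K$ is a function of $U'$, also
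$$E\big|\ell'-E[\ell'|U']\big|=O(\sqrt n).\tag{6}$$

Rename $U'$ as $U$. Define
$$a(u)=N(X|U=u),\qquad c(u)=N(Y|U=u),\qquad r(u,y)=\frac{p(y|u)}{p(y)},$$
and write $a=a(U)$ and $c=c(U)$. Almost surely, $a>0$ by (5), and $c\ge a+v$ by the EPI.

The variable $-\ln p(Y)$ has mean $h(Y)$ and variance $n/2$. Together with (6), this shows that
$$\xi:=\ln r(U,Y)-\frac n2\ln\frac{\sigma_Y^2}c\quad\text{satisfies}\quad E|\xi|=O(\sqrt n).\tag{7}$$

**Step 2: the rate.** Given $T$, the list has law $p^{\otimes M}$. Given also $U=u$, its density relative to that law is $M^{-1}\sum_jr(u,Y_j)$. For each decoy, $r(u,Y_j)$ has mean $1$. Jensen's inequality over the decoys gives
$$I(W;U)\le E\ln\Big(1+\frac{r(U,Y)}M\Big)\le\ln2+E|\xi|+\frac n2E\ln^+\frac\tau c.$$
Also $I(X;U)=\frac n2E\ln(\sigma^2/a)$. Therefore
$$I(X;U|W)\ge\frac n2E\Big[\ln\frac{\sigma^2}\tau+\ln\frac{\min(c,\tau)}a\Big]-O(\sqrt n).\tag{8}$$

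**Step 3: the distortion.** Let $\mu(u,t)$ be the mean of $|X-E[X|U,W]|^2$ given $U=u$ and $T=t$.

Revealing $Y$ can only reduce the error, and makes the list irrelevant. Moreover,
$$h(X|Y,U=u)=h(X|U=u)+h(\sqrt vZ)-h(Y|U=u).$$
By maximum entropy, we always have
$$\mu\ge n\,av/c.\tag{9}$$

We now improve this on the event $\mathcal G=\{\ln(c/\tau)\ge4n^{-1/4}\}$. The argument is in the spirit of the sample-size threshold for importance sampling [11].

Fix $(u,t)$ in $\mathcal G$, and write $r_j=r(u,Y_j)$. The posterior probability that $J=j$ is $r_j/\sum_lr_l$. Given also $J=j$, the vector $X$ has law $P_{X|U=u,Y=Y_j}$.

Let $\Delta(y,y')$ be half the mean squared distance between independent samples from $P_{X|u,y}$ and $P_{X|u,y'}$. A variance is half the mean squared distance between independent copies. So, with $E_0$ denoting expectation under $p^{\otimes M}$,
$$\mu=E_0\frac{\sum_{j,j'}r_jr_{j'}\Delta(Y_j,Y_{j'})}{M\sum_lr_l}\ \ge\ (M-1)\,E_0\frac{r_1r_2\,\Delta(Y_1,Y_2)}{r_1+r_2+M-2}.\tag{10}$$
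The inequality drops the terms with $j=j'$ and applies Jensen's inequality to $r_3+\dots+r_M$.

Let $A_u$ be the set of $y$ for which $\xi\le n^{3/4}$, and let $\eta(u)=P(Y\notin A_u|U=u)$. By (7), $E\eta\to0$. On $\mathcal G$, every $y\in A_u$ satisfies $r(u,y)\le\epsilon M$, where $\epsilon=e^{-n^{3/4}}<1/2$.

When $\eta<1$, let $n\alpha$ be the total variance of $X$ given $U=u$ and $Y\in A_u$. Restricting (10) to $Y_1,Y_2\in A_u$ gives
$$\mu\ge\frac{(M-1)(1-\eta)^2}{(1+2\epsilon)M-2}\,n\alpha\ge\frac{(1-\eta)^2}{1+2\epsilon}\,n\alpha.\tag{11}$$

To compare $\alpha$ with $a$, put $V=E[|X|^2|U]/n$, so that $V\ge a$. Condition on whether $Y\in A_u$, and apply maximum entropy in each case:
$$\ln a\le\frac{2\ln2}n+(1-\eta)\ln\alpha+\eta\ln\frac V\eta.$$
Equivalently,
$$(1-\eta)\ln\frac a\alpha\le\frac{2\ln2}n+\eta\ln\frac Va+\eta\ln\frac1\eta.\tag{12}$$
The nonnegative variable $\ln(V/a)$ has mean at most $2I(X;U)/n=O(1)$. Hence the right side of (12) tends to $0$ in probability.

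By (11), there are therefore random variables $\delta_n\in[0,1]$, tending to $0$ in probability, such that $\mu\ge na(1-\delta_n)$ on $\mathcal G$.

The variable $\ln\tau$ has bounded density and is independent of $c$, so $P(\{\tau<c\}\setminus\mathcal G)\to0$. Also $Ea^2\le EV^2\le3\sigma^4$. Cauchy–Schwarz and (9) now give
$$\operatorname{mmse}(X|U,W)\ge nE\Big[a\,1_{\{\tau<c\}}+\frac{av}c\,1_{\{\tau\ge c\}}\Big]-o(n).\tag{13}$$

**Step 4: conclusion.** Add (8) and half of (13). Since $\tau$ is independent of $(a,c)$, the left side of (4) is at least
$$\frac n2\Big(E\ln\frac{\sigma^2}\tau+E\Psi(a,c)\Big)-o(n).$$
Lemma 5 gives (4). ∎

## 5. Theorem 2: the upper bound

The next lemma is the correlation-½ case of the Gaussian extremal inequality of [6].

**Lemma 6.** Let $X$ have finite second moment, and fix $Q\succeq0$ and $z\in\mathbb R^n$. There is a coupling of $X$ with a variable $X'$ of the same law such that
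$$E|X-X'|_Q^2\le E|X-z|_Q^2,\qquad I(X;X')\le\frac n2\ln\frac43.$$

*Proof.* Write $V=E|X-z|_Q^2$. First suppose that $X$ takes finitely many values $x_i$, with probabilities $p_i>0$. Fix $t\ge0$, and put
$$y_i=\sqrt t\,Q^{1/2}(x_i-z),\qquad K_{ij}=\exp\Big(y_i\cdot y_j-\frac{|y_i|^2+|y_j|^2}4\Big).$$

The function $\frac12\sum p_ip_jK_{ij}e^{f_i+f_j}-\sum p_if_i$ is coercive in $f$. Put $w_i=e^{f_i}$ at a minimizer. Stationarity says that
$$\pi_{ij}=p_ip_jw_iw_jK_{ij}$$
has both marginals equal to $p$.

Let $\varphi_i$ be the density of $\mathcal N(\frac{\sqrt3}2y_i,\frac12I)$ relative to $\mathcal N(0,I)$. Then $E\varphi_i(Z)=1$, and a Gaussian integral gives $E\varphi_i(Z)\varphi_j(Z)=(4/3)^{n/2}K_{ij}$. Hence
$$\Big(\sum p_iw_i\Big)^2\le E\Big(\sum p_iw_i\varphi_i(Z)\Big)^2=(4/3)^{n/2}.$$
Under $\pi$, expanding the mutual information and using Jensen's inequality gives
$$I(X;X')+\frac t2\big(E|X-X'|_Q^2-V\big)=2\sum p_i\ln w_i\le\frac n2\ln\frac43.$$

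The left side is convex and continuous on the compact convex set of couplings, and affine in $t$. By the minimax theorem, one coupling satisfies the bound for all $t\ge0$. Taking $t=0$ and $t\to\infty$ gives the two claims.

For general $X$, approximate it in $L^2$ by conditional expectations over finite partitions. This does not increase $V$. The resulting couplings are tight. Mutual information and distortion are weakly lower semicontinuous, so any limit point works. ∎

The admissible couplings form a Borel family of nonempty compact sets, indexed by $(P_X,Q,z)$. They can therefore be chosen measurably, by the Arsenin–Kunugui theorem [12, Theorem 18.18].

Now let $\hat X$ be feasible for $R_{\rm both}(D)$. Conditionally on $(Q,\hat X)$, apply Lemma 6 to the posterior law of $X$, with $z=\hat X$.

The resulting $X'$ has distortion at most $D$. The pair $(X',Q)$ has the same law as $(X,Q)$, so $X'$ is independent of $Q$. Therefore
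$$I(X,Q;X')=I(X;X'|Q)\le I(X;\hat X|Q)+I(X;X'|Q,\hat X)\le I(X;\hat X|Q)+\frac n2\ln\frac43.\qquad\blacksquare$$

Note that $X'$ always has the law of $X$. Thus a single codebook distribution, the source distribution itself, achieves the bound for every $Q$ and every $D$.

## 6. Theorem 2: the lower bound

We place the source on a manifold and put a very large weight on a random subspace. This forces the codewords onto the manifold, so they cannot be shrunk towards the mean.

### 6.1 The model

Fix $k\ge2$ and $m\ge k+3$. Put $\ell=m-k-2$ and $r^2=2\ell/3$. Identify $\mathbb R^{mk}$ with the $m\times k$ matrices under the Frobenius norm.

Let $X$ be uniform on $\{x:x^Tx=r^2I_k\}$, and let $\theta$ be an independent uniform unit vector in $\mathbb R^k$. For $L>1$, define
$$|x|_Q^2=L|x\theta|^2+|x(I-\theta\theta^T)|^2.$$
For $\omega$ uniform on the unit sphere of $\mathbb R^m$ and $t\ge0$, put
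$$\zeta_L(t)=E\exp\big(-\tfrac L2|r\omega-te_1|^2\big).$$

**With $Q$ at both ends.** The matrix $Q$ determines $\theta$ up to an irrelevant sign. Draw $Y$ on the sphere of radius $r$ with density $e^{-L|X\theta-y|^2/2}/\zeta_L(r)$ relative to the uniform law. Put $\hat X=Y\theta^T$, and let $D$ be its distortion.

Given $\theta$, the vector $Y$ is uniform. Evaluating the mutual information gives
$$R_{\rm both}(D)+\frac D2\le-\ln\zeta_L(r)+\frac{(k-1)r^2}2.\tag{14}$$

**With $Q$ at the encoder only.** By DV,
$$R_{\rm enc}(D)+\frac D2\ge-\ln\sup_y\Phi_L(y),\qquad\text{where }\Phi_L(y)=Ee^{-|X-y|_Q^2/2}.\tag{15}$$

**Lemma 7.** With $B=\sqrt m\,e^{-r^2/2}(3/4)^{\ell/2}$,
$$\limsup_{L\to\infty}\ \sup_y\frac{\Phi_L(y)}{\zeta_L(r)}\le B^{k-1}.$$

Given the lemma, (14) and (15) show that the loss as $L\to\infty$ is at least
$$(k-1)\Big(\frac\ell2\ln\frac43-\frac12\ln m\Big)-o(1).$$
For large $n$, take $k=\lfloor n^{1/3}\rfloor$ and $m=\lfloor n/k\rfloor$, and pad $X$ and $Q$ with zeros. Dividing by $n$ gives $\liminf_n\Lambda_n^{\rm enc}\ge\frac12\ln\frac43$. This proves Theorem 2.

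### 6.2 Proof of Lemma 7

**The heavy subspace.** Since $|r\omega-te_1|^2=(r-t)^2+rt|\omega-e_1|^2$,
$$\zeta_L(t)=e^{-L(r-t)^2/2}\,\zeta_{Lt/r}(r).$$
The function $\zeta_L(r)$ decreases in $L$. By Laplace's method it is asymptotic to a positive constant times $L^{-(m-1)/2}$.

Fix $0<\delta<r$. The ratio $\zeta_L(t)/\zeta_L(r)$ then tends to $0$ uniformly on $|t-r|\ge\delta$. On $|t-r|<\delta$ it is at most $(r/(r-\delta))^{(m-1)/2}+o(1)$. Since $\delta$ is arbitrary,
$$\sup_t\frac{\zeta_L(t)}{\zeta_L(r)}\to1,\qquad\sup_{|t-r|\ge\delta}\frac{\zeta_L(t)}{\zeta_L(r)}\to0.\tag{16}$$

**The remaining directions.** Complete $\theta=\theta_1$ to an orthonormal basis $\theta_1,\dots,\theta_k$. Given $X\theta_1,\dots,X\theta_{j-1}$, the vector $X\theta_j$ is uniform on a sphere of radius $r$ in a subspace of dimension $d=m-j+1\ge\ell+3$.

One coordinate $\rho$ of a uniform unit vector in $\mathbb R^d$ has density at most
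$$\sqrt{d/(2\pi)}\,(1-\rho^2)^{(d-3)/2}\le\tfrac12\sqrt m\,(1-\rho^2)^{\ell/2}.$$
Let $z\in\mathbb R^m$ with $|z|=r$. Projection onto the subspace can only shorten $z$, and $Ee^{s\rho}$ increases for $s\ge0$. So the conditional mean of $e^{-|X\theta_j-z|^2/2}$ is at most
$$e^{-r^2}\sqrt m\,\max_{|\rho|\le1}e^{r^2\rho}(1-\rho^2)^{\ell/2}=B.$$
The maximum is attained at $\rho=1/2$, because $r^2=2\ell/3$. For arbitrary $z$, the bound becomes $B+\big||z|-r\big|$, because the Gaussian kernel is 1-Lipschitz.

Put $\epsilon(y)=\max_{|u|=1}\big||yu|-r\big|$. Integrating out $X\theta_k,\dots,X\theta_1$ in turn gives
$$\Phi_L(y)\le\min\{1,B+\epsilon(y)\}^{k-1}\;E_\theta\,\zeta_L(|y\theta|).\tag{17}$$

**Conclusion.** Take any sequences $L_i\to\infty$ and $y_i$, and put $A_i=y_i^Ty_i-r^2I$. After passing to a subsequence, one of two cases holds.

1. $A_i\to0$. Then $\epsilon(y_i)\to0$, and (16) and (17) give the limiting bound $B^{k-1}$.
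2. $\|A_i\|$ is bounded away from $0$, and $A_i/\|A_i\|$ converges to a nonzero symmetric matrix $A$. For almost every $\theta$ we have $\theta^TA\theta\ne0$, so $|y_i\theta|$ eventually stays away from $r$. By (16), (17) and bounded convergence, $\Phi_{L_i}(y_i)/\zeta_{L_i}(r)\to0$. ∎

## 7. Proof of Theorem 3

**Upper bound.** Let
$$K=\lfloor\ln q\rfloor,\qquad Y=X+\sqrt{De^{-K-1}}\,Z,\qquad U=(K,Y).$$
The reconstruction $Y$ has distortion at most $D$. The chain $q-W-X$ gives $I(q;Y|W,K)=0$. Hence, for any $\hat X$ feasible for $R_{\rm full}(D)$,
$$I(X,q;U|W)\le H(K)+I(X;Y|W,q)\le H(K)+I(X;\hat X|W,q)+I(X;Y|W,q,\hat X).$$
Here $H(K)\le\ln(1+\ln\kappa)$. By Gaussian capacity and Jensen's inequality, the last term is at most
$$\tfrac12\ln\big(1+E[e^{K+1}(X-\hat X)^2]/D\big)\le\tfrac12\ln(1+e).$$

**Lower bound.** The idea is that a description of the right accuracy reveals the scale of $q$ to a decoder that already knows $X$. That information costs rate.

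Put $A=\frac12\ln\kappa\ge3$ and $\epsilon=1/\ln A$. Let $X\sim\mathcal N(0,1)$, and let $q=e^{2J}$ with $J$ independent and uniform on $[0,A]$. Let $W$ be $X$, erased independently with probability $\epsilon$.

A fully informed system describes $X$ only when it is erased, with mean squared error $1/q$ and rate $J$. Thus $R_{\rm full}(\epsilon)\le\epsilon EJ$.

Let $U$ be feasible for $R_{\rm split}(\epsilon)$, with finite rate. That rate is
$$R=(1-\epsilon)\,I(q;U,X)+\epsilon\,I(X,q;U).$$
Let $F=X-g(U)$ be the reconstruction error upon erasure, and put $T=J+\ln|F|$. The distortion constraint gives $Ee^{2T}\le1$.

The variable $T$ is integrable. Its positive part is controlled by this constraint. For its negative part, apply DV to $I(X,q;U)$ with the function $\frac12\ln^+(1/|F|)$, using $\sup_yE|X-y|^{-1/2}<\infty$.

Let $\phi(t)=\epsilon t-\frac\epsilon2e^{2t}$. Then
$$C:=\int_{\mathbb R}e^{\phi(t)}dt=\frac1\epsilon\Big(\frac2\epsilon\Big)^{\epsilon/2}\Gamma\Big(1+\frac\epsilon2\Big)\le\frac{e^{1/e}}\epsilon.$$

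Apply DV to $I(q;U,X)$ with the function $\phi(T)$. Under the product law its exponential moment is at most $C/A$. So
$$I(q;U,X)\ge E\phi(T)+\ln A-\ln C.$$

Apply DV to $I(X,q;U)$ with the function $\phi(T)-\ln|F|+X^2/2$. Under the product law its exponential moment is $2C/\sqrt{2\pi}\le C$. So
$$I(X,q;U)\ge E\phi(T)-ET+EJ+\tfrac12-\ln C.$$

Combine these with weights $1-\epsilon$ and $\epsilon$, and use $E\phi(T)-\epsilon ET\ge-\epsilon/2$:
$$R-\epsilon EJ\ge(1-\epsilon)\ln A-\ln C\ge\ln A-\ln\ln A-1-\frac1e.$$
This is at least $\ln\ln\kappa-\ln\ln\ln\kappa-3$. ∎

## 8. Proof of Proposition 4

**Decoder side.** Let $X\sim\mathcal N(0,\sigma^2)$ with $\sigma$ large. With probability $4/5$ the decoder sees $W_1=X+\sqrt{0.6}\,Z$. Otherwise it sees $W_2=X\bmod\sqrt{12}$. It knows which case occurred.

An informed system outputs $W_1$ in the first case and $X$ in the second. So $R_{X|W}(0.48)\le\frac15H(X|W_2)$.

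Let $U$ be a test channel of finite rate. Put $a=N(X|U)$ and $c=N(W_1|U)\ge a+0.6$. As $\sigma\to\infty$, $2I(X;U|W_1)=\ln(c/a)-o(1)$, uniformly in $U$. As in (9), $\operatorname{mmse}(X|U,W_1)\ge0.6a/c$. Since $\ln x+0.6/x$ increases for $x\ge1$,
$$\begin{aligned}
2I(X;U|W_1)+\operatorname{mmse}(X|U,W_1)-0.6&\ge\ln\Big(1+\frac{0.6}a\Big)-\frac{0.36}{a+0.6}-o(1)\\
&\ge0.2419-0.2\ln a-o(1).
\end{aligned}\tag{18}$$
The last step is the tangent bound at $a=1.2$. It is valid because the derivative with respect to $\ln a$, namely $-\frac{0.6}{a+0.6}\big(1-\frac{0.6a}{a+0.6}\big)$, is increasing.

Next, put
$$H=H(X|U,W_2)=h(X|U)-h(W_2|U)\ge\tfrac12\ln(\pi ea/6).$$
Compare the posterior of $X$ with a discrete Gaussian centred at the posterior mean. Gibbs' inequality gives
$$H\le\frac{\operatorname{mmse}(X|U,W_2)}{3.6}+\max_x\ln\sum_{j\in\mathbb Z}e^{-10(j-x)^2/3}.$$
By Poisson summation the maximum is at $x=0$, where it is less than $0.069$. Therefore
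$$\operatorname{mmse}(X|U,W_2)-2H\ge1.6H-0.2484\ge0.0339+0.8\ln a.\tag{19}$$

Add (18) and (19) with weights $4/5$ and $1/5$. The terms in $\ln a$ cancel. Since $I(X;U|W_2)=H(X|W_2)-H$,
$$2\big[I(X;U|W)-\tfrac15H(X|W_2)\big]+\operatorname{mmse}(X|U,W)-0.48\ge0.2003-o(1).$$
For large $\sigma$, the loss at $D=0.48$ exceeds $0.1$ nat, which is more than $0.144$ bit.

**Encoder side.** Let $X=\pm1$ with equal probabilities. Put
$$q_0=\tfrac12\ln3,\qquad\beta=e^{-q_0/2}\cosh q_0=2\cdot3^{-3/4},\qquad p=\frac{1-\beta}{2-\beta}.$$
Let $q=L$ with probability $p$, and $q=q_0$ otherwise. An informed system outputs $X$ or $0$ respectively. It has rate $p\ln2$ and distortion $D=(1-p)q_0$.

Apply DV with the function $\psi(q)-q(X-\hat X)^2/2$, where $\psi(L)=\ln2$ and $\psi(q_0)=q_0/2$. This gives
$$R_{\rm enc}(D)-p\ln2\ge-\ln\sup_y\Big[(1-p)e^{-q_0y^2/2}\cosh(q_0y)+p\sum_\pm e^{-L(y\pm1)^2/2}\Big].$$
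Since $q_0<1$, we have $e^{-q_0y^2/2}\cosh(q_0y)\le1$. As $L\to\infty$, the supremum tends to
$$\max\{1-p,\ (1-p)\beta+p\}=\frac1{2-\beta}.$$
Hence $\Lambda_1^{\rm enc}\ge\ln(2-\beta)$, which is more than $0.166$ bit. ∎
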